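\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Var}{Var}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}

\title{Products of general quadrics and the generic rank of curvature tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
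The Gauss equation expresses the curvature tensor of an $n$-dimensional submanifold of codimension $t$ as a sum of $t$ squares. When $n\geq 512$ is a power of two, we determine exactly the least $t$ for which this equation can be solved for a general algebraic curvature tensor: it is the value predicted by counting parameters. This follows from a maximal rank theorem for the pairwise products of any number of general quadrics in $n$ variables. For other large values of $n$ the problem remains open.
\end{abstract}

\noindent\textbf{Keywords:} Gauss equation, algebraic curvature tensors, generic rank, maximal rank, quadratically independent forms, Gram spectrahedra, Pauli matrices.

\section*{Introduction}

The first obstruction to immersing a Riemannian $n$-manifold isometrically in $\R^{n+t}$ is algebraic. At each point there must be symmetric bilinear forms $\alpha_1,\dots,\alpha_t$ on the tangent space that solve the \emph{Gauss equation}
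\begin{equation}\label{gauss}
R(x,y,z,w)=\sum_{i=1}^t\bigl(\alpha_i(x,z)\alpha_i(y,w)-\alpha_i(x,w)\alpha_i(y,z)\bigr).
\end{equation}
How large must $t$ be for \eqref{gauss} to impose no polynomial condition on $R$? We call the least such $t$ the \emph{generic rank} of curvature tensors in dimension $n$.

Set
$$N=\binom{n+1}{2},\qquad M=\binom{n+3}{4}.$$
The space $\A_n$ of algebraic curvature tensors has dimension $n^2(n^2-1)/12$, and the right side of \eqref{gauss} is invariant under $O(t)$. Hence one needs $tN-\binom t2\geq\dim\A_n$. The least solution of this inequality is
$$t_0=N-u_0,\qquad\text{where}\quad u_0=\max\Bigl\{u:\binom{u+1}{2}\leq M\Bigr\}.$$
One has $t_0=\frac{3-\sqrt3}{6}n^2+O(n)$. In the other direction, Berger, Bryant and Griffiths \cite{BBG} proved that \eqref{gauss} is solvable for $t\geq\binom{n-1}{2}+2$. The parameter count can fail: for $n=4$ it gives $t_0=2$, whereas Agaoka \cite{Ag} showed that in codimension two the curvature satisfies a polynomial equation.

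By duality, this is a problem about the products $p_ip_j$ of general quadrics $p_1,\dots,p_u$. Boij and Conca \cite{BC} raised the question of the Hilbert function of the algebra generated by general forms, as an analogue of Fr\"oberg's conjecture, and they found the same exception for eight quadrics in four variables. For binary forms of any degree, Scheiderer \cite{Sch} proved that the products are independent whenever their number permits it. The methods of Nenashev \cite{Ne} and of Blomenhofer and Casarotti \cite{BlC} for spans of general translates leave undecided a range whose length is comparable to the dimension of one summand. Here that dimension is $N$, so the undecided range contains all the relevant values of $t$.

Our main result is the following.

\begin{Theorem}\label{A}
Let $n\geq512$ be a power of two and let $1\leq u\leq N$. The pairwise products of $u$ general complex quadrics in $n$ variables span a space of quartics of dimension
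$$\min\Bigl\{\binom{u+1}{2},\binom{n+3}{4}\Bigr\}.$$
\end{Theorem}

For the Gauss equation it gives the following.

\begin{Theorem}\label{B}
Let $n\geq512$ be a power of two. For $1\leq t\leq N$, let $\Sigma_t\subseteq\A_n$ be the Zariski closure of the set of complex tensors of the form \eqref{gauss}.
\begin{enumerate}
\item[(a)] $\dim\Sigma_t=\min\bigl\{tN-\binom t2,\ n^2(n^2-1)/12\bigr\}$. In particular the generic rank equals $t_0$.
\item[(b)] The real curvature tensors that occur at points of $n$-dimensional submanifolds of $\R^{n+t}$ form a set with nonempty interior if and only if $t\geq t_0$.
\item[(c)] If $t\leq t_0-2$, a general tuple $(\alpha_1,\dots,\alpha_t)$ is determined up to $O(t)$ by its curvature tensor.
\end{enumerate}
\end{Theorem}

As far as we know, the exact generic rank had not been determined for any infinite set of dimensions. We also show that Pataki's upper bound is attained by Gram spectrahedra of quartics in these dimensions (Corollary \ref{gram}). The proof uses in an essential way that $n$ is a power of two, and we do not settle the problem for the remaining $n$.

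The proof has three steps. If maximal rank fails, differentiating twice attaches to a general space of quadrics two auxiliary spaces $W$ and $Z$. The ideal generated by $W$ is unusually small in degree four, and so is the square of $Z$. A fixed point theorem of Koll\'ar and Szab\'o then lets us degenerate $W$ and $Z$ to spaces spanned by Pauli matrices. The products of such quadrics form systems of equiangular lines, and a second moment estimate shows that the two smallness conditions are incompatible.

Section \ref{s1} explains the duality between the two theorems. The three steps occupy Sections \ref{s2}, \ref{s3} and \ref{s4}. The theorems are proved in Section \ref{s5}, and Section \ref{s6} discusses what is left open. We work over $\C$ unless stated otherwise.

\section{The Gauss equation and products of quadrics}\label{s1}

In this section we fix notation and compute the differential of the map defined by \eqref{gauss}.

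Let $S_d=\Sym^d\C^n$, so that $\dim S_2=N$ and $\dim S_4=M$. For subspaces $X,Y\subseteq S_2$, let $XY\subseteq S_4$ be the span of all products, and let $X^2=XX$. We write $\odot$ for the product in a symmetric square. Thus multiplication is the surjection
$$\mu:\Sym^2S_2\to S_4,\qquad a\odot b\mapsto ab.$$
An element $q\in\Sym^2S_2$ of rank $w$ can be written as $\sum_{i=1}^wa_i\odot a_i$ with the $a_i$ independent. Their span is the \emph{support} $\supp q$. A functional $\varphi\in S_4^*$ defines the symmetric bilinear form $(a,b)\mapsto\varphi(ab)$ on $S_2$. By the \emph{rank} and the \emph{radical} of $\varphi$ we mean those of this form.

\begin{Definition}
For a subspace $U\subseteq S_2$ set
$$K(U)=\ker\mu\cap\Sym^2U,\qquad C(U)=(U^2)^\perp\subseteq S_4^*.$$
The pair $(n,u)$ is \emph{defective} if $K(U)\neq0$ and $C(U)\neq0$ for general $U$ in the Grassmannian $\Gr(u,S_2)$ of $u$-dimensional subspaces.
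\end{Definition}

Theorem \ref{A} says that no pair $(n,u)$ with $n=2^j\geq512$ is defective.

\begin{Example}\label{ex4}
The pair $(4,8)$ is defective. The annihilator of a general $U$ is a pencil of quadratic forms, which can be diagonalized. In the corresponding coordinates $U$ contains the six monomials $x_ix_j$ with $i<j$. These satisfy the two relations
$$(x_1x_2)(x_3x_4)=(x_1x_3)(x_2x_4)=(x_1x_4)(x_2x_3).$$
Hence $\dim U^2\leq34<35=M$.
\end{Example}

Let $\gamma:(S_2^*)^t\to\A_n$ be the map given by \eqref{gauss}. Then $\gamma(\alpha)=\pi(\sum\alpha_i\odot\alpha_i)$, where $\pi:\Sym^2(S_2^*)\to\A_n$ is defined by
$$\pi(B)(x,y,z,w)=B(xz,yw)-B(xw,yz).$$
A form $B$ lies in $\ker\pi$ exactly when $B(xz,yw)$ is symmetric in all four arguments. So $\ker\pi=S_4^*$. Since $\binom{N+1}{2}-M=\dim\A_n$, the map $\pi$ is surjective, and we may identify $\A_n^*$ with $\ker\mu$. Terracini's lemma takes the following form.

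\begin{Lemma}\label{terracini}
Let $\alpha\in(S_2^*)^t$ be arbitrary, and let $U_\alpha\subseteq S_2$ be the common kernel of the $\alpha_i$. The annihilator of the image of $d\gamma_\alpha$ is $K(U_\alpha)$.
\end{Lemma}

\begin{proof}
The image is spanned by the tensors $\pi(\alpha_i\odot\beta)$ with $\beta\in S_2^*$. An element $q\in\ker\mu$ annihilates all of them if and only if every $\alpha_i$ vanishes on $\supp q$.
\end{proof}

\section{The structure of a defect}\label{s2}

In this section $n$ is arbitrary. Part (a) of the next proposition is the usual first order argument behind tangential contact loci, compare \cite{CC}. Part (b) comes from a second differentiation.

\begin{Proposition}\label{structure}
Suppose that $(n,u)$ is defective. Let $U\mapsto q(U)\in K(U)$ and $U\mapsto\varphi(U)\in C(U)$ be nonzero rational sections on $\Gr(u,S_2)$. For general $U$, let $W$ be the support of $q(U)$ and $Z$ the radical of $\varphi(U)$. Set
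$$w=\dim W,\qquad e=\dim U/(U\cap Z).$$
Then $w,e\geq1$ and $w+e\leq u$. Moreover:
\begin{enumerate}
\item[(a)] $\dim WS_2\leq w\bigl(u+\frac12-\frac w2\bigr)$;
\item[(b)] $\dim Z=N-2e$;
\item[(c)] $\codim_{S_4}Z^2\geq e\bigl(u+\frac12-\frac e2\bigr)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We work on a dense open set where both sections are regular and have constant rank. Fix $U$ in it, and write $q=q(U)$ and $\varphi=\varphi(U)$. Given a linear map $\delta:U\to S_2$, set $U_\tau=(1+\tau\delta)U$ for small $\tau$. A dot denotes the derivative at $\tau=0$.

(a) Write $q(U_\tau)$ as the image under $1+\tau\delta$ of a tensor $q_\tau\in\Sym^2U$. The rank of $q_\tau$ is constant, so $\dot q\in W\odot U$. Let $q=\sum_{i=1}^wa_i\odot a_i$. Differentiating $\mu(q(U_\tau))=0$ gives
$$2\sum_{i=1}^w a_i\,\delta(a_i)=-\mu(\dot q)\in WU.$$
The quadrics $\delta(a_i)$ are arbitrary. Therefore
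\begin{equation}\label{first}
WS_2=WU\subseteq U^2.
\end{equation}
As $\dim W\odot U=wu-\binom w2$, this proves (a). By \eqref{first}, every element of $C(U)$ vanishes on $WS_2$. In particular $W\subseteq U\cap Z$, which gives $w+e\leq u$.

(b) Set $\varphi_\tau=\varphi(U_\tau)$. This functional vanishes on $U_\tau^2$, so
\begin{equation}\label{dphi}
\dot\varphi(ab)=-\varphi(\delta(a)\,b)-\varphi(a\,\delta(b))\qquad\text{for }a,b\in U.
\end{equation}
Let $U'=\{z\in S_2:\varphi(zU)=0\}$. We claim that $\varphi(zz')=0$ for all $z,z'\in U'$.

Choose $0\neq a\in W$, and choose $\delta$ with $\delta(U)\subseteq U'$ and $\delta(a)=z'$. By \eqref{dphi} we have $\dot\varphi\in C(U)$, and hence $\dot\varphi(az)=0$. The supports $W_\tau$ of $q(U_\tau)$ have constant dimension, so there is a holomorphic curve $a_\tau\in W_\tau$ with $a_0=a$. Since $a_\tau\in U_\tau$, we have $\dot a\in\delta(a)+U=z'+U$. Applying \eqref{first} to $U_\tau$ gives $\varphi_\tau(a_\tau z)=0$. Differentiating,
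$$0=\dot\varphi(az)+\varphi(\dot az)=\varphi(z'z),$$
as claimed.

Now $\varphi$ induces a nondegenerate form on $S_2/Z$. The image of $U$ in this space has dimension $e$ and is isotropic. Its orthogonal complement $U'/Z$ is isotropic by the claim. So the two coincide, and $\dim S_2/Z=2e$. Since $\varphi\neq0$ and $\mu$ is surjective, $e\geq1$.

(c) Let $\delta$ be arbitrary again. The rank of $\varphi_\tau$ is constant, so $\dot\varphi$ vanishes on $Z^2$. As $h$ varies in $S_2$, the functionals $b\mapsto\varphi(hb)$ run through all linear forms on $U$ that vanish on $U\cap Z$. Thus, as $\delta$ varies, \eqref{dphi} runs through all symmetric bilinear forms on $U$ whose restriction to $U\cap Z$ is zero. It follows that
$$\codim Z^2\geq\binom{u+1}{2}-\binom{u-e+1}{2}=e\Bigl(u+\frac12-\frac e2\Bigr).\qedhere$$
\end{proof}

\begin{Example}
In Example \ref{ex4}, for a general relation $q$, both $W$ and $Z$ are spanned by the six squarefree monomials. Thus $w=6$ and $e=2$. Here $\dim WS_2=31$ and $\codim Z^2=16$, while the bounds in (a) and (c) are $33$ and $15$.
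\end{Example}

\section{Degenerating to Pauli quadrics}\label{s3}

From now on $n=2^j$. In this section we replace $W$ and $Z$ by coordinate subspaces for a suitable basis of $S_2$. This basis is classical: it is the Heisenberg eigenbasis used for quadratic relations among theta functions.

Index a basis $(v_x)$ of $\C^n$ by $x\in\F_2^j$, and let $G=\F_2^j\times\F_2^j$. For $a=(a',a'')\in G$, the real \emph{Pauli matrix} $\sigma_a$ is defined by
$$\sigma_av_x=(-1)^{a''\cdot x}v_{x+a'}.$$
Put $\varepsilon(a)=(-1)^{a'\cdot a''}$ and $[a,b]=a'\cdot b''+a''\cdot b'$. The matrices $\sigma_a$ are orthogonal, they have trace zero for $a\neq0$, and
$$\sigma_a\sigma_b=\pm\sigma_{a+b},\qquad\sigma_a^{T}=\varepsilon(a)\sigma_a,\qquad\sigma_b\sigma_a\sigma_b^{T}=(-1)^{[a,b]}\sigma_a.$$
They form a basis of the space of $n\times n$ matrices. The symmetric ones are indexed by
$$Q=\{a\in G:\varepsilon(a)=1\},\qquad|Q|=N.$$

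\begin{Definition}
For $a\in Q$, the \emph{Pauli quadric} $s_a\in S_2$ is the quadric with matrix $\sigma_a$. A \emph{Pauli subspace} is a subspace of $S_2$ spanned by Pauli quadrics.
\end{Definition}

The signs in $\sigma_a\sigma_b=\pm\sigma_{a+b}$ disappear in even degree. So the abelian group $G$ acts linearly on $S_2$ and $S_4$, and $\mu$ is equivariant. The $s_a$ form a basis of eigenvectors with distinct characters. Consequently the $G$-stable subspaces of $S_2$ are exactly the Pauli subspaces.

We use the following fixed point theorem, whose short proof we recall.

\begin{Lemma}[Koll\'ar--Szab\'o {\cite[Proposition A.2]{KS}}]\label{down}
Let a finite abelian group act on a smooth irreducible complex variety $X$ and on a projective scheme $Y$. Let $X\dashrightarrow Y$ be an equivariant rational map. If there is a fixed point in $X$, then there is one in $Y$.
\end{Lemma}

\begin{proof}
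Use induction on $\dim X$, the case of a point being clear. Blow up the fixed point. Since $Y$ is projective, the map is defined at the generic point of the exceptional divisor. This divisor is the projectivization of a representation of a finite abelian group, so it has a fixed point.
\end{proof}

\begin{Proposition}\label{pauli}
Suppose that $n=2^j$ and that $(n,u)$ is defective. Then there are integers $w,e\geq1$ with $w+e\leq u$, and Pauli subspaces $W$ and $Z$ of dimensions $w$ and $N-2e$, which satisfy the inequalities (a) and (c) of Proposition \ref{structure}.
\end{Proposition}

\begin{proof}
The group $G$ acts linearly on the nonzero complex vector space of rational sections $U\mapsto q(U)\in K(U)$. Being finite and abelian, it has a common eigenvector $q$ there. In the same way choose an eigenvector $\varphi$ among the rational sections of $C$. Apply Proposition \ref{structure} to these two sections. Support and radical are unchanged by scaling, so
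$$\Gr(u,S_2)\dashrightarrow\Gr(w,S_2)\times\Gr(N-2e,S_2),\qquad U\mapsto(W,Z)$$
is $G$-equivariant. Its image lies in the locus $Y$ defined by (a) and (c). Both conditions are upper bounds for ranks, so $Y$ is closed, and it is $G$-stable.

The span of any $u$ Pauli quadrics is a fixed point of $\Gr(u,S_2)$. By Lemma \ref{down}, $Y$ has a fixed point too.
\end{proof}

\section{Products of Pauli quadrics}\label{s4}

In this section $n=2^j\geq512$, and we bound from below the dimensions of $WS_2$ and $Z^2$ for Pauli subspaces.

We say that the product $s_as_b$ has \emph{weight} $\chi=a+b\in G$. Products of different weights lie in different eigenspaces of $G$. Set
$$Q_\chi=\{a\in Q:a+\chi\in Q\}.$$
We have $\sum_a\varepsilon(a)=n$. For $\chi\neq0$ the function $\varepsilon(a)\varepsilon(a+\chi)$ is a nontrivial character up to sign, so it sums to zero. Hence $|Q_\chi|=n(n+2)/4$ for $\chi\neq0$. The number $k_\chi$ of unordered products of weight $\chi$ is therefore
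$$k_0=N,\qquad k_\chi=\frac{n(n+2)}{8}\quad(\chi\neq0).$$
Define also
$$d_0=\frac{(n+1)(n+2)}{6},\qquad d_\chi=\frac{(n+2)(n+4)}{24}\quad(\chi\neq0).$$
Since $|G|=n^2$, one has $\sum_\chi d_\chi=M$.

\begin{Lemma}\label{frame}
Any collection consisting of a fraction $p$ of the $k_\chi$ products of weight $\chi$ spans a space of dimension at least
$$d_\chi\,\frac{2.97\,p}{1+1.97\,p}.$$
\end{Lemma}

\begin{proof}
View $S_4$ as the space of symmetric tensors in $(\C^n)^{\otimes4}$. Up to a positive constant, the standard inner product of two products of real quadrics with matrices $A,B$ and $C,D$ is
$$\tr(AC)\tr(BD)+\tr(AD)\tr(BC)+4\tr(ACBD).$$
Indeed, among the $24$ permutations of the factors, four give the first term, four the second, and sixteen give $\tr(ACBD)$.

Thus $s_as_b$ has squared norm $n^2+4n$ if $a\neq b$, and $2n^2+4n$ if $a=b$. Two distinct products of the same weight have no factor in common, and their inner product is $\pm4n$. After normalization, the products of weight $\chi$ are therefore unit vectors with pairwise inner products $\pm c_\chi$, where
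$$c_0=\frac{2}{n+2},\qquad c_\chi=\frac{4}{n+4}\quad(\chi\neq0).$$

Assume $p>0$, and let $\Gamma$ be the Gram matrix of our $pk_\chi$ unit vectors. The Cauchy--Schwarz inequality for its eigenvalues gives the standard estimate
$$\operatorname{rank}\Gamma\geq\frac{(\tr\Gamma)^2}{\tr\Gamma^2}=\frac{pk_\chi}{1+(pk_\chi-1)c_\chi^2}.$$
For $p=1$ the right side equals $d_\chi$. So in general it equals
$$d_\chi\frac{(1+\beta_\chi)p}{1+\beta_\chi p},\qquad\text{where}\quad\beta_\chi=\frac{k_\chi c_\chi^2}{1-c_\chi^2}.$$
This expression is nondecreasing in $\beta_\chi$. Finally, $\beta_0=2(n+1)/(n+4)$ and $\beta_\chi=2(n+2)/(n+8)$ for $\chi\neq0$, and both exceed $1.97$.
\end{proof}

To add up these estimates we use probabilistic notation. Choose $\chi\in G$ with probability $d_\chi/M$, then choose $a\in Q_\chi$ uniformly, and put $b=a+\chi$. For a subset $T\subseteq Q$, let
$$f_\chi=\frac{|T\cap Q_\chi|}{|Q_\chi|}=\Pr(a\in T\mid\chi)=\Pr(b\in T\mid\chi).$$

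\begin{Lemma}\label{moments}
Let $|T|=xN$ and $\theta=2/((n+2)(n+3))$. Then
$$\E f=x,\qquad\Var f\leq\frac{2x(1-x)}{n^2},\qquad\Pr(a,b\in T)=x^2+\theta x(1-x).$$
\end{Lemma}

\begin{proof}
All pairs $(a,b)\in Q^2$ with $a\neq b$ are equally likely. So are all pairs with $a=b$, and these have total probability
$$\frac{d_0}{M}=\frac{4}{n(n+3)}=\theta+\frac{1-\theta}{N}.$$
Hence the law of $(a,b)$ is a mixture of the uniform law on the diagonal, with weight $\theta$, and the uniform law on $Q^2$. This gives the first and the third formula.

Let $g=1_T-x$, a function on $Q$ with sum zero. Then
$$\sum_{\chi\in G}\Bigl(\sum_{a\in Q_\chi}g(a)\Bigr)^2=\sum_{a,c\in Q}g(a)g(c)\,|Q_{a+c}|=\Bigl(N-\frac{n(n+2)}4\Bigr)\sum_{a\in Q}g(a)^2=\frac{n^2}{4}Nx(1-x).$$
The term $\chi=0$ is zero. Each other term enters $\Var f$ with the factor $d_\chi/(M|Q_\chi|^2)$. Therefore
$$\Var f=\frac{2(n+4)}{(n+3)(n+2)^2}\,x(1-x)\leq\frac{2x(1-x)}{n^2}.\qedhere$$
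\end{proof}

\begin{Proposition}\label{growth}
Let $X$ be a Pauli subspace of dimension $xN>0$.
\begin{enumerate}
\item[(a)] If $x\leq0.22$, then $\displaystyle\frac{\dim XS_2}{M}\geq x\,\frac{5.939-2.97x}{1.01+3.94x}$.
\item[(b)] If $x\geq0.28$, then $\displaystyle\frac{\codim X^2}{M}\leq(1-x)\,\frac{1.012+2.97x}{1.012+1.958x}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $X$ be spanned by the $s_a$ with $a\in T$. Consider any collection of products which contains a fraction $p_\chi$ of those of weight $\chi$. Assume that $p_\chi\leq\kappa f_\chi$ for a constant $\kappa$, and that $m=\E p>0$. Since $0\leq p\leq1$, we have $\Var p\leq m(1-m)$. By Lemma \ref{moments},
$$\E p^2\leq\kappa\,\E(pf)\leq\kappa\Bigl(xm+\frac1n\sqrt{2x(1-x)\,m(1-m)}\Bigr).$$
By Cauchy--Schwarz, $\E\bigl[p/(1+1.97p)\bigr]\geq m^2/(m+1.97\,\E p^2)$. So Lemma \ref{frame} shows that the dimension $D$ of the span of the collection satisfies
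\begin{equation}\label{master}
\frac DM\geq\frac{2.97\,m}{1+1.97\kappa x+\dfrac{1.97\kappa}{n}\sqrt{\dfrac{2x(1-x)(1-m)}{m}}}.
\end{equation}
The right side increases with $m$, so we may replace $m$ by a lower bound.

(a) Take the products with at least one factor indexed by $T$. We may take $\kappa=2$, and
$$m=2x-x^2-\theta x(1-x)\geq x(2-x-\theta)\geq1.77x.$$
The last term in the denominator of \eqref{master} is at most $\frac{3.94}{512}\sqrt{2/1.77}<0.01$. As $\theta<10^{-5}$, the numerator is at least $x(5.939-2.97x)$.

(b) Take the products with both factors indexed by $T$. We may take $\kappa=1$, and $m\geq x^2$. The last term in the denominator is at most
$$\frac{1.97}{512}(1-x)\sqrt{\frac{2(1+x)}{x}}\leq0.012(1-x).$$
Thus $\dim X^2/M\geq2.97x^2/(1.012+1.958x)$. Subtracting from $1$ gives the statement.
\end{proof}

\section{Maximal rank and its consequences}\label{s5}

We now compare Propositions \ref{pauli} and \ref{growth}.

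\begin{proof}[Proof of Theorem \ref{A}]
Injectivity of $\Sym^2U\to S_4$ passes to subspaces of $U$, and surjectivity passes to larger spaces. So it suffices to show that $(n,u)$ is not defective for $u\in\{u_0,u_0+1\}$.

Write $\sqrt{2M}=\ell N$. For $n\geq512$ we have $N>130000$ and
$$\frac13<\ell^2=\frac{(n+2)(n+3)}{3n(n+1)}<0.336.$$
From $u_0^2\leq2M<(u_0+2)^2$ we get
$$\Bigl|u+\frac12-\ell N\Bigr|<2,\qquad u<0.58N.$$
Suppose that $(n,u)$ is defective, and take $W,Z,w,e$ as in Proposition \ref{pauli}.

\emph{Case 1: $w\leq0.22N$.} Put $x=w/N$. Inequality (a) of Proposition \ref{structure} gives
$$\frac{\dim WS_2}{M}\leq x\,\frac{2\ell+4/N-x}{\ell^2}\leq x\Bigl(2\sqrt3+\frac{12}{N}-3x\Bigr)\leq x(3.465-3x).$$
Here we used that the middle fraction decreases in $\ell$ for $\ell\geq1/\sqrt3$. By Proposition \ref{growth}(a), the polynomial
$$(5.939-2.97x)-(3.465-3x)(1.01+3.94x)=2.43935-13.5921x+11.82x^2$$
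is then nonpositive at $x$. But it decreases on $[0,0.22]$, and its value at $0.22$ exceeds $0.02$. This is a contradiction.

\emph{Case 2: $w>0.22N$.} Then $1\leq e\leq u-w<0.36N$. So $x=\dim Z/N=1-2e/N$ satisfies $0.28<x<1$. Inequality (c) of Proposition \ref{structure} gives
$$\frac{\codim Z^2}{M}\geq(1-x)\,\frac{\ell-2/N-(1-x)/4}{\ell^2}\geq(1-x)(0.98+0.74x).$$
Here the middle fraction again decreases in $\ell$, and we evaluated it at $\ell=0.58$. By Proposition \ref{growth}(b), and since $1-x>0$, the polynomial
$$(0.98+0.74x)(1.012+1.958x)-(1.012+2.97x)=-0.02024-0.30228x+1.44892x^2$$
is nonpositive at $x$. But it increases on $[0.28,1]$, and its value at $0.28$ exceeds $0.008$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(a) For general $\alpha$, the space $U=U_\alpha$ is general of dimension $u=N-t$. By Lemma \ref{terracini} and Theorem \ref{A},
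$$\codim\Sigma_t=\dim K(U)=\max\Bigl\{0,\binom{u+1}{2}-M\Bigr\}.$$
Now use $\dim\A_n=\binom{N+1}{2}-M$ and $\binom{N+1}{2}-\binom{u+1}{2}=tN-\binom t2$.

(b) Real tuples are Zariski dense. So for $t\geq t_0$ the real map $\gamma$ is a submersion at some point, while for $t<t_0$ its image lies in a proper subvariety. Every real $\alpha$ is the second fundamental form at the origin of the graph of $x\mapsto\frac12(\alpha_i(x,x))_i$.

(c) We use the shared kernel argument of Connelly \cite{Co}, see also \cite{CO}. Let $\alpha$ be general and $U=U_\alpha$, so that $u\geq u_0+2$. Let $H=\ker\lambda$ be a general hyperplane of $U$. By Theorem \ref{A} we have $H^2=U^2=S_4$, so $K(H)$ has codimension $u$ in $K(U)$. Since $K(H)$ is the kernel of the contraction $K(U)\to U$ with $\lambda$, this contraction is surjective. Hence the supports of the elements of $K(U)$ span $U$.

Suppose that $\gamma(\beta)=\gamma(\alpha)$. This is a smooth point of $\Sigma_t$, whose tangent space is the image of $d\gamma_\alpha$ and contains the image of $d\gamma_\beta$. By Lemma \ref{terracini}, $K(U)\subseteq K(U_\beta)$, and therefore $U\subseteq U_\beta$. Consequently the form $\sum\beta_i\odot\beta_i-\sum\alpha_i\odot\alpha_i$ vanishes on $U$. It also lies in $\ker\pi=S_4^*$, so it belongs to $C(U)=0$. Two expressions of a form of rank $t$ as a sum of $t$ squares differ by an element of $O(t)$.
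\end{proof}

The \emph{Gram spectrahedron} of a real quartic $F$ is the set of positive semidefinite real tensors $q\in\Sym^2S_2$ with $\mu(q)=F$. A tensor $\sum p_i\odot p_i$, with the $p_i$ independent, is an extreme point of it exactly when the products $p_ip_j$ with $i\leq j$ are independent \cite[Section 3]{Sch}. In particular extreme points have rank at most $u_0$, which is Pataki's bound \cite{Pa}.

\begin{Corollary}\label{gram}
Let $n\geq512$ be a power of two. There is a nonempty open set of real quartics in $n$ variables whose Gram spectrahedra have an extreme point of rank $u_0$.
\end{Corollary}

\begin{proof}
By Theorem \ref{A}, general real quadrics $p_1,\dots,p_{u_0}$ have independent products. They also generate $S_4$. Indeed, the monomials $x_ix_k$ with $i\equiv k\pmod3$ already do so by the pigeonhole principle, and there are fewer than $u_0$ of them. Hence $(p_i)\mapsto\sum p_i^2$ is a submersion at a general real tuple.
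\end{proof}

\subsection{Comparison with the Berger--Bryant--Griffiths bound}

The bound $\binom{n-1}{2}+2$ of \cite{BBG} grows like $0.5n^2$. It can be lowered by convexity. Real solutions of \eqref{gauss} correspond to positive semidefinite points of $\pi^{-1}(R)$, and the extreme points of this set have rank $t$ with $\binom{t+1}{2}\leq\dim\A_n$ by \cite{Pa}. This gives about $0.408n^2$. These two bounds apply to every curvature tensor. Theorem \ref{B} concerns general complex tensors and an open set of real ones, and for these it gives the exact value, about $0.211n^2$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & bound of \cite{BBG} & convexity bound & generic rank\\
\hline
$512$ & $130307$ & $107019$ & $55211$\\
$1024$ & $522755$ & $428078$ & $221216$\\
\hline
\end{tabular}
\end{center}

\section{Conjectures and future work}\label{s6}

We expect Example \ref{ex4} to be the only exception.

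\begin{Conjecture}
The only defective pair is $(n,u)=(4,8)$. In particular the generic rank equals $t_0$ for every $n\neq4$.
\end{Conjecture}

Proposition \ref{structure} holds for all $n$. The restriction to powers of two comes from Section \ref{s3}, where we need a finite group that acts irreducibly on $\C^n$ and through an abelian quotient on $S_2$. The threshold $512$ comes only from the numerical estimates, which we have not optimized.

For other dimensions our results give an upper bound but no exact value. Every curvature tensor extends to a larger space, and solutions of \eqref{gauss} restrict to subspaces. So the generic rank in dimension $n$ is at most its value at any power of two $2^j\geq\max\{n,512\}$.

\end{document}
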